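# Doubling measures and the discrete Muckenhoupt condition for orthogonal polynomials on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessonov proved that if a measure on the unit circle has real recurrence coefficients, and both it and its second-kind measure are in the Steklov class, then $(|\varphi_k(1)|^2)_{k\ge0}$ is a discrete $A_2$ weight. We replace this sufficient condition by characterizations. For an arbitrary measure and $p\ge2$, the sequences $(|\varphi_k(\zeta)|^2)_{k\ge 0}$ are $A_p$ weights uniformly in $\zeta\in\mathbb T$ if and only if the measure is doubling with exponent less than $p$. The range $p\ge2$ is sharp. We also give a necessary and sufficient condition for Bessonov's conclusion at the single point $1$, and answer his question about general Steklov measures in the negative.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on $\mathbb T$, and let $\mu=w\,dm+\mu_s$ be a probability measure with infinite support. Its orthonormal polynomials $\varphi_k$ and their reversals $\varphi_k^*(z)=z^k\overline{\varphi_k(1/\bar z)}$ satisfy
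$$
\binom{\varphi_{k+1}}{\varphi_{k+1}^*}=M_k(z)\binom{\varphi_k}{\varphi_k^*},\qquad
M_k(z)=\frac1{\sqrt{1-|\alpha_k|^2}}\begin{pmatrix}z&-\bar\alpha_k\\-\alpha_kz&1\end{pmatrix}.
$$
Put $h_k(z)=|\varphi_k^*(z)|^2$ and $h(z)=(h_k(z))_{k\ge0}$. On $\mathbb T$ we have $h_k=|\varphi_k|^2$. For a positive sequence $g$ and $1<p<\infty$, let
$$
[g]_p=\sup_J\Big(\frac1{|J|}\sum_{k\in J}g_k\Big)\Big(\frac1{|J|}\sum_{k\in J}g_k^{-1/(p-1)}\Big)^{p-1},
$$
where $J$ runs over finite intervals of indices. Write $\omega_z(\xi)=(1-|z|^2)/|\xi-z|^2$ for the Poisson kernel.

### Known results

The measure $\mu$ is a *Steklov measure* if $\inf w>0$. Bessonov [B1] proved that if the $\alpha_k$ are real, and the measures with coefficients $\{\alpha_k\}$ and $\{-\alpha_k\}$ are both Steklov, then
$$
[(e^{2s_k})_{k\ge0}]_2<\infty,\qquad s_k=\alpha_0+\dots+\alpha_k.\tag{1}
$$
His hypothesis means that $\mu=w\,dm$ is even and that $w$, $1/w$ and the Hilbert transform of $w$ are bounded. He asked whether (1) holds for every Steklov measure with real coefficients.

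For real coefficients, $h_{k+1}(1)=\prod_{j\le k}\frac{1-\alpha_j}{1+\alpha_j}$. If $\sum|\alpha_k|^3<\infty$, this product is comparable to $e^{-2s_k}$. So for such measures, and in particular for Steklov measures, **(1) is equivalent to $[h(1)]_2<\infty$.**

For canonical systems, an analogous theorem for even sampling measures is in [B2]. The most general sufficient condition I know that does not require evenness is bounded entropy. It was obtained for canonical systems in [B3, §2], using the Szegő theory of Bessonov and Denisov [BD1]; see [BD2] for matrix weights. On the circle this condition reads
$$
\sup_{0\le r<1}\mathcal K(\mu,r\zeta)<\infty,\qquad
\mathcal K(\mu,z)=\log\int\omega_z\,d\mu-\int\omega_z\log w\,dm.\tag{2}
$$
It requires $\log w\in L^1$. If it holds uniformly in $\zeta$, it forces $\mu$ to be absolutely continuous [BD3, §2].

### New results

Let $I(\zeta,t)=\{\xi\in\mathbb T:|\xi-\zeta|<t\}$ and $\mu(\zeta,t)=\mu(I(\zeta,t))$. Let $D(\mu,\zeta)$ be the infimum of those $\gamma\ge0$ for which there is a constant $C$ with
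$$
\mu(\zeta,\lambda t)\le C\lambda^\gamma\mu(\zeta,t)\qquad(t>0,\ \lambda\ge1).\tag{3}
$$
Define $D(\mu)$ in the same way, with one constant $C$ for all $\zeta\in\mathbb T$. Thus $\mu$ is *doubling* exactly when $D(\mu)<\infty$.

For $j\le k$ put $T_{k,j}=M_{k-1}\cdots M_j$ and $T_{j,k}=T_{k,j}^{-1}$. The matrix version of the $A_2$ characteristic is
$$
Q(\zeta)=\sup_J\frac1{|J|^2}\sum_{j,k\in J}\|T_{k,j}(\zeta)\|^2,\qquad\zeta\in\mathbb T.
$$

**Theorem A.** *Let $\mu$ be any probability measure on $\mathbb T$ with infinite support.*

1. *For $2\le p<\infty$,*
$$
\sup_{\zeta\in\mathbb T}[h(\zeta)]_p<\infty\iff D(\mu)<p.
$$
*For $p=2$ these conditions are also equivalent to $\sup_\zeta Q(\zeta)<\infty$. In particular, $\mu$ is doubling if and only if the left side holds for some $p$.*

2. *If $\mu$ is doubling, $\zeta\in\mathbb T$ and $2\le p<\infty$, then $[h(\zeta)]_p<\infty$ if and only if $D(\mu,\zeta)<p$.*

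3. *For each $1<p<2$, the implication $\Rightarrow$ in part 1 remains true, but there is a measure with real coefficients, $D(\mu)=1$ and $[h(1)]_p=\infty$.*

Without doubling, the criterion at a single point uses an extremal problem in $L^2(\mu)$. Put
$$
\Lambda_n(z)=\min\Big\{\int|P|^2\omega_z\,d\mu:\ \deg P\le n,\ P(z)=1\Big\},
$$
$$
R(\zeta)=\sup_{n\ge0,\ L\ge1}\frac{\Lambda_n(r_L\zeta)}{\Lambda_{n+L}(r_L\zeta)},\qquad r_L=\sqrt{\frac L{L+1}}.
$$

**Theorem B.** *For every $\mu$ and every $\zeta\in\mathbb T$,*
$$
[h(\zeta)]_2\le Q(\zeta)\le87R(\zeta),\qquad R(\zeta)\le8Q(\zeta)e^{2Q(\zeta)}.
$$
*If the coefficients are real, then $Q(1)\le2[h(1)]_2$, so $[h(1)]_2<\infty$ if and only if $R(1)<\infty$. If $\log w\in L^1$, then*
$$
[h(\zeta)]_2\le87\sup_{0\le r<1}e^{\mathcal K(\mu,r\zeta)}.\tag{4}
$$
*The linear dependence on $e^{\mathcal K}$ in (4) is optimal.*

For example, if $\mu=w\,dm$ and $0<c_1\le w\le c_2$, then $[h(\zeta)]_2\le87c_2/c_1$ for all $\zeta$. This already contains the theorem of [B1]. Theorem B also shows that finiteness of $Q(\zeta)$ is preserved when $\mu$ is multiplied by a weight bounded above and away from zero.

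**Theorem C.**

1. *Let $\psi:(0,\pi]\to[1,\infty)$ tend to infinity at $0$, however slowly. There is an even Steklov measure $w\,dm$ with $w(e^{i\theta})\le\psi(|\theta|)$ for which (1) fails.*

2. *For $0<a<1$, let $\nu_a$ be the singular Riesz product $\prod_{k\ge0}(1+a\cos3^k\theta)$. It satisfies $\sup_\zeta[h(\zeta)]_2<\infty$ if and only if $a<2/3$. For every $a\in(0,1)$, the Steklov measure $(m+\nu_a)/2$ satisfies (1) but violates (2) at $\zeta=1$.*

Thus Theorem A goes strictly beyond the entropy condition, even within the Steklov class. It also gives a power saving over the pointwise bound supplied by the Christoffel function.

**Corollary D.** *If $\mu$ is doubling, there are $C,\varepsilon>0$ such that*
$$
|\varphi_n(\zeta)|^2\le\frac{Cn^{-\varepsilon}}{\mu(\zeta,1/n)}\qquad(n\ge1,\ \zeta\in\mathbb T).
$$
*In particular, $\|\varphi_n\|_\infty=O(n^{(1-\varepsilon)/2})$ for every doubling Steklov measure.*

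There is no such saving in the full Steklov class [ADT]. For Steklov weights in $A_2(\mathbb T)$, one follows from [AAD].

**Sources of ideas.** Lemma 2 is a finite, variational form of the entropy formula of [BD3]. The Christoffel function estimate in Lemma 3(a), and the comparison of a doubling measure with its averages at scale $1/n$, go back to Mastroianni and Totik [MT]; see also [V]. We include proofs. A function-theoretic relative of the case $p=2$ is Nicolau's description [N] of the measures whose Poisson integrals are Bekollé–Bonami weights.

## 2. Preliminaries

For a polynomial $P$, the symbol $\|P\|$ denotes its norm in $L^2(\mu)$. Constants in $\lesssim$ and $\asymp$ do not depend on degrees or points. Put
$$
K_n(z)=\sum_{k<n}|\varphi_k(z)|^2=\max\{|P(z)|^2:\deg P<n,\ \|P\|=1\}.
$$
We use three standard facts [S]. First, $\varphi_k^*$ has no zeros in the closed disc. Second, $\|P\|^2=\int|P|^2h_n^{-1}\,dm$ when $\deg P\le n$ (the Bernstein–Szegő identity). Third, the Christoffel–Darboux formula states that
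$$
\sum_{j<k}\varphi_j(\xi)\overline{\varphi_j(z)}
=\frac{\varphi_k^*(\xi)\overline{\varphi_k^*(z)}-\varphi_k(\xi)\overline{\varphi_k(z)}}{1-\xi\bar z}.\tag{5}
$$

Given integers $n,\tau\ge1$, put $\ell=\lceil n/\tau\rceil$ and $G(z)=\big(\ell^{-1}\sum_{k<\ell}z^k\big)^\tau$. Then $\deg G<n$, $G(1)=1$, $|G'|\le n$ in the closed disc, and
$$
|G(\xi)|\le C_\tau(1+n|\xi-1|)^{-\tau},\qquad\xi\in\mathbb T.\tag{6}
$$

**Lemma 1.** *Let $g_0,g_1,\dots$ be a finite or infinite positive sequence with $[g]_p\le H$, and put $S_n=\sum_{k<n}g_k$. There is $\varepsilon>0$ such that, whenever the sums are defined and $1\le n\le N$,*
$$
S_{2n}\lesssim S_{2n}-S_n,\qquad (N/n)^\varepsilon\lesssim S_N/S_n\lesssim(N/n)^{p-\varepsilon}.
$$
*The constants and $\varepsilon$ depend only on $p$ and $H$.*

*Proof.* Put $\sigma_n=\sum_{k<n}g_k^{-1/(p-1)}$. Hölder's inequality and the hypothesis give
$$
n^p\le S_n\sigma_n^{p-1}\le Hn^p,\qquad n^p\le(S_{2n}-S_n)(\sigma_{2n}-\sigma_n)^{p-1}.
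$$
Hence $(1-S_n/S_{2n})(1-\sigma_n/\sigma_{2n})^{p-1}\ge2^{-p}/H$. Both factors are at most $1$, so both are bounded below. Iterating, $S_N/S_n$ and $\sigma_N/\sigma_n$ are at least a constant times a positive power of $N/n$. Finally, $S_N/S_n\le H(N/n)^p(\sigma_n/\sigma_N)^{p-1}$. ∎

## 3. Proof of Theorem B

For $u=(u^1,u^2)\in\mathbb C^2$ put $E(u)=|u^1|^2-|u^2|^2$. Direct computation gives
$$
E(M_k(z)u)=|z|^2|u^1|^2-|u^2|^2.\tag{7}
$$
So $T_{k,j}(\zeta)$ preserves $E$ when $\zeta\in\mathbb T$.

A matrix $T$ preserving $E$ is a unimodular multiple of $\left(\begin{smallmatrix}a&\bar b\\ b&\bar a\end{smallmatrix}\right)$ with $|a|^2-|b|^2=1$. It acts on the disc: $T\cdot y$ is the second coordinate of $T\binom1y$ divided by the first. This action preserves the hyperbolic distance $\rho$, normalized by $\rho(0,y)=\log\frac{1+|y|}{1-|y|}$. Moreover,
$$
\|T\|^2=\|T^{-1}\|^2=(|a|+|b|)^2=e^{\rho(0,T\cdot0)}.\tag{8}
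$$

The recurrence gives $h_k(\zeta)/h_j(\zeta)\le\|T_{k,j}(\zeta)\|^2$, so $[h(\zeta)]_2\le Q(\zeta)$. For real coefficients, $T_{k,j}(1)$ has eigenvectors $(1,\pm1)$ with eigenvalues $(h_k(1)/h_j(1))^{\pm1/2}$. This gives $Q(1)\le2[h(1)]_2$.

**Lemma 2.** *For $0<|z|<1$, the vectors*
$$
u_n=\Big(\int\frac{\xi\varphi_n(\xi)}{\xi-z}\,d\mu(\xi),\ \ z\int\frac{\varphi_n^*(\xi)}{\xi-z}\,d\mu(\xi)\Big)
$$
*satisfy $u_{n+1}=M_n(z)u_n$ and $E_n:=E(u_n)=|z|^{2n}\Lambda_n(z)>0$.*

*Proof.* Since $\int\varphi_{n+1}\,d\mu=0$, we have $u_{n+1}^1=z\int\varphi_{n+1}(\xi)(\xi-z)^{-1}d\mu$. Substituting the recurrence into both coordinates gives $u_{n+1}=M_n(z)u_n$.

Write a competitor for $\Lambda_n$ as $P=1-(\xi-z)\widetilde P$. This shows that $\Lambda_n(z)/(1-|z|^2)$ is the squared distance in $L^2(\mu)$ from $(\xi-z)^{-1}$ to the polynomials of degree less than $n$. Therefore
$$
\Lambda_n(z)-\Lambda_{n+1}(z)=(1-|z|^2)\Big|\int\frac{\xi^{-n}\varphi_n^*(\xi)}{\xi-z}\,d\mu\Big|^2.
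$$
The function $(\xi^{-n}-z^{-n})/(\xi-z)$ is a combination of $\xi^{-1},\dots,\xi^{-n}$, and $\int\xi^{-k}\varphi_n^*\,d\mu=0$ for $1\le k\le n$. So the last integral equals $z^{-n-1}u_n^2$. By (7),
$$
E_{n+1}=|z|^2E_n-(1-|z|^2)|u_n^2|^2=|z|^2E_n-|z|^{2n+2}(\Lambda_n-\Lambda_{n+1}).
$$
Also $u_0=\frac12(F+1,F-1)$ with $F=\int\frac{\xi+z}{\xi-z}d\mu$, so $E_0=\operatorname{Re}F=\Lambda_0(z)$. The formula follows by induction. Positivity holds because $\mu$ has infinite support. ∎

Fix $n\ge0$, $L\ge1$ and $\zeta\in\mathbb T$. Put $r=r_L$, $z=r\zeta$ and $Z=\operatorname{diag}(r,1)$, so that $M_k(z)=M_k(\zeta)Z$. In the rest of this section $T_{k,j}$ means $T_{k,j}(\zeta)$.

**The bound $Q\le87R$.** We prove the local inequality
$$
\frac1{L^2}\sum_{n\le j,k<n+L}\|T_{k,j}\|^2\le32e\,\frac{\Lambda_n(z)}{\Lambda_{n+L}(z)}.\tag{9}
$$
This suffices, since $32e<87$.

Put $y_k=u_k^2/(ru_k^1)$ and $x_k=|y_k|$. Since $E_{k+1}>0$, formula (7) gives $x_k<1$. We have $M_k(\zeta)\cdot y_k=ry_{k+1}$ and
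$$
a_k:=\frac{E_k}{E_{k+1}}=\frac{1-r^2x_k^2}{r^2(1-x_k^2)}=1+\frac1{L(1-x_k^2)}.
$$
It follows that
$$
e^{\rho(0,y_k)}\le\frac4{1-x_k^2}=4L(a_k-1),\qquad
e^{\rho(ry_k,y_k)}=\frac{1-r^2x_k^2}{1-x_k^2}\Big(\frac{1+x_k}{1+rx_k}\Big)^2\le a_k.
$$
Fix $j<k$ and put $o_i=T_{i,j}\cdot0$. Then $o_j=0$ and $\rho(o_{i+1},ry_{i+1})=\rho(o_i,y_i)$. The triangle inequality gives
$$
\rho(o_k,0)\le\rho(0,y_j)+\sum_{j<i<k}\rho(ry_i,y_i)+\rho(0,y_k).
$$
By (8),
$$
\|T_{k,j}\|^2\le16L^2(a_j-1)(a_k-1)\prod_{j<i<k}a_i.
$$
Expand $\prod_{n\le i<n+L}(1+(a_i-1))$ as a sum over subsets of indices. The subsets with least element $j$ and greatest element $k$ contribute exactly $(a_j-1)(a_k-1)\prod_{j<i<k}a_i$. Hence
$$
\sum_{n\le j,k<n+L}\|T_{k,j}\|^2\le L+32L^2\Big(\prod_ia_i-1\Big)\le32L^2\frac{E_n}{E_{n+L}}.
$$
Lemma 2 and the inequality $r^{-2L}\le e$ give (9).

**The bound $R\le8Qe^{2Q}$.** Assume $Q=Q(\zeta)<\infty$, and let $J=[n,n+2L)$. Choose $l\in J$ with $\sum_{k\in J}\|T_{k,l}\|^2\le2LQ$.

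The vectors $v_k=T_{l,k}u_k$ satisfy $v_k=T_{l,k}Z^{-1}T_{k,l}v_{k+1}$. Since $\|Z^{-1}-\mathrm{Id}\|\le1/(2L)$,
$$
\|v_k\|\le\Big(1+\frac{\|T_{k,l}\|^2}{2L}\Big)\|v_{k+1}\|.
$$
Thus $\|v_k\|^2\ge e^{-2Q}\|v_n\|^2\ge e^{-2Q}E_n$ for $k\in J$, where we used $E(v_n)=E_n$. By (7),
$$
E_k-E_{k+1}=(1-r^2)|u_k^1|^2\ge\frac{\|u_k\|^2}{4L}\ge\frac{e^{-2Q}E_n}{4L\|T_{k,l}\|^2}.
$$
Sum over $n+L\le k<n+2L$. By Cauchy–Schwarz, the sum of $\|T_{k,l}\|^{-2}$ over this range is at least $L/(2Q)$. So $E_{n+L}\ge e^{-2Q}E_n/(8Q)$. The bound follows because $\Lambda_n/\Lambda_{n+L}\le E_n/E_{n+L}$.

**The entropy bound.** Jensen's inequality and subharmonicity of $\log|P|$ give
$$
\exp\int\omega_z\log w\,dm\le\Lambda_n(z)\le\Lambda_0(z)=\int\omega_z\,d\mu.
$$
Hence $R(\zeta)\le\sup_re^{\mathcal K(\mu,r\zeta)}$, which proves (4).

For optimality, take $\alpha_0=a\in(0,1)$ and $\alpha_k=0$ for $k\ge1$. Then $\mu=(1-a^2)|1-a\xi|^{-2}dm$ and
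$$
e^{\mathcal K(\mu,z)}=\frac{1-a^2|z|^2}{1-a^2}\le\frac1{1-a^2}.
$$
The interval $\{0,1\}$ gives $[h(1)]_2\ge1/(1-a^2)$. Now let $a\to1$. ∎

## 4. Doubling implies the Muckenhoupt condition

In this section $\mu$ is doubling, and constants may depend on its doubling constant.

**Lemma 3.** *Let $n\ge1$ and $W(\xi)=n\mu(\xi,1/n)$.*

(a) *$K_n(\zeta)\asymp1/\mu(\zeta,1/n)$ for $\zeta\in\mathbb T$.*

(b) *If $1-|z|^2\ge1/(4n)$, then $\Lambda_n(z)\asymp\Lambda_{4n}(z)\asymp\exp\int\omega_z\log W\,dm$.*

*Proof.* Let (3) hold uniformly with exponent $\gamma$, and take $G$ as in (6) with $2\tau\ge\gamma+4$. Put $\kappa=\kappa(\xi,\eta)=1+n|\xi-\eta|$. For $z$ as in (b), put $V=\omega_zW$. Then
$$
W(\xi)\lesssim\kappa^\gamma W(\eta),\qquad\omega_z(\xi)\lesssim\kappa^2\omega_z(\eta).\tag{10}
$$

Let $\deg P\le4n$ and $\xi\in\mathbb T$. The polynomial $f(\eta)=P(\eta)G(\bar\xi\eta)$ has degree less than $5n$. Cauchy–Schwarz on its coefficients gives $|f(\xi)|^2+n^{-2}|f'(\xi)|^2\lesssim n\int|f|^2dm$. Using $|G'(1)|\le n$, (6) and (10), we get
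$$
\big(|P(\xi)|^2+n^{-2}|P'(\xi)|^2\big)V(\xi)\lesssim n\int|P(\eta)|^2V(\eta)\kappa^{-2}\,dm(\eta).\tag{11}
$$
Integration in $\xi$ yields $\int|P'|^2V\,dm\lesssim n^2\int|P|^2V\,dm$.

Partition $\mathbb T$ into $Bn$ equal arcs $I$, where $B\ge7$ is an integer. By (10), $W$ and $\omega_z$ are comparable to constants on each arc, uniformly in $B$. The fundamental theorem of calculus gives
$$
\int_I|P|^2V\,dm\lesssim\inf_I|P|^2\int_IV\,dm+\frac1{(Bn)^2}\int_I|P'|^2V\,dm.
$$
Sum over $I$, and fix $B$ large enough to absorb the last term into the left side. By doubling, $\int_IV\,dm\asymp\int_I\omega_z\,d\mu$. Therefore
$$
\int|P|^2\omega_zW\,dm\lesssim\int|P|^2\omega_z\,d\mu\qquad(\deg P\le4n).\tag{12}
$$

(a) With $z=0$, (11) and (12) give $|P(\zeta)|^2W(\zeta)\lesssim n\|P\|^2$. This is the upper bound for $K_n$. For the lower bound,
$$
\frac1{K_n(\zeta)}\le\int|G(\bar\zeta\xi)|^2d\mu(\xi)\lesssim\sum_{j\ge0}2^{-2\tau j}\mu(\zeta,2^j/n)\lesssim\mu(\zeta,1/n).
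$$

(b) The function $\xi\mapsto n\int|G(\bar\eta\xi)|^2W(\eta)^{-1}dm(\eta)$ is a trigonometric polynomial of degree less than $n$. It is comparable to $1/W$, by (6), (10) and the fact that $|G|\ge1/2$ on $I(1,1/(2n))$. By the Fejér–Riesz theorem it equals $|q|^2$, where $q$ is a polynomial of degree less than $n$ with no zeros in the closed disc.

If $\deg P\le4n$ and $P(z)=1$, then (12) gives
$$
\int|P|^2\omega_z\,d\mu\gtrsim\int|P/q|^2\omega_z\,dm\ge|q(z)|^{-2}.
$$
On the other hand, summing over the same arcs gives $\int|q|^2\omega_z\,d\mu\asymp\int\omega_z\,dm=1$. Testing with $q/q(z)$, we conclude that
$$
|q(z)|^{-2}\lesssim\Lambda_{4n}(z)\le\Lambda_n(z)\lesssim|q(z)|^{-2}.
$$
Finally, $|q(z)|^{-2}\asymp\exp\int\omega_z\log W\,dm$, because $\log|q|$ is harmonic. ∎

### Sufficiency in parts 1 and 2 of Theorem A

Let $p\ge2$, and suppose that (3) holds at $\zeta$ with some $\gamma<p$. We bound $[h(\zeta)]_p$ in terms of $p$, the constants in (3), and the doubling constant. This proves sufficiency in both parts. We omit $\zeta$ from the notation.

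*Intervals far from the origin.* Let $J=[a,b)$ with $b\le4a$, and put $L=b-a$. Then $1-r_L^2\ge1/(4a)$. By (9) and Lemma 3(b),
$$
\sum_{k\in J}h_k\sum_{k\in J}h_k^{-1}\le\sum_{j,k\in J}\|T_{k,j}\|^2\lesssim|J|^2.\tag{13}
$$
Since $p\ge2$, Jensen's inequality gives the $A_p$ inequality on such intervals.

*Block sums.* Put $B_n=\sum_{n\le k<2n}h_k$. Apply (13) to $[n,4n)$ and use $\sum_{n\le k<2n}h_k^{-1}\ge n^2/B_n$. This gives $B_{2n}\lesssim B_n$.

For $t\le1$, choose $\eta\in\mathbb T$ with $|\eta-\zeta|=2t$. The arc $I(\eta,t)$ lies in $I(\zeta,3t)\setminus I(\zeta,t)$, and its measure is comparable to $\mu(\zeta,t)$. So $\mu(\zeta,3t)\ge(1+c)\mu(\zeta,t)$ for some $c>0$. By Lemma 3(a), there is a fixed $i$ with $K_{2^in}\ge2K_n$ for all $n$. Hence
$$
K_n\le B_n+B_{2n}+\dots+B_{2^{i-1}n}\lesssim B_n.
$$

*The remaining intervals.* Apply the $A_p$ inequality on each block $[2^j,2^{j+1})$, and recall that $h_0=K_1=1$. We get
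$$
\sum_{k<2^N}h_k^{-1/(p-1)}\lesssim\sum_{j=0}^N\Big(\frac{2^{jp}}{K_{2^j}}\Big)^{1/(p-1)}
\lesssim\Big(\frac{2^{Np}}{K_{2^N}}\Big)^{1/(p-1)}.
$$
The last step uses $K_{2^N}/K_{2^j}\lesssim2^{(N-j)\gamma}$, from Lemma 3(a), and $\gamma<p$. This is the $A_p$ inequality on $[0,2^N)$. Every interval $J=[a,b)$ with $b>4a$ lies in such an interval with $2^N<3|J|$. So $[h(\zeta)]_p\lesssim1$.

### The matrix condition

Suppose that $D(\mu)<2$. Intervals $[n,n+L)$ with $n\ge L$ are covered by (13).

For $n<L$, put $z=r_L\zeta$ and $W(\xi)=L\mu(\xi,1/L)$. We have $\omega_z(\xi)\asymp L(1+L|\xi-\zeta|)^{-2}$. Using (3) with $\gamma<2$,
$$
\Lambda_n(z)\le\int\omega_z\,d\mu\lesssim L\sum_{j\ge0}4^{-j}\mu(\zeta,2^j/L)\lesssim W(\zeta).
$$
Since $\int\omega_z\log(1+L|\xi-\zeta|)\,dm\lesssim1$, Lemma 3(b) and (10) give $\Lambda_{n+L}(z)\ge\Lambda_{4L}(z)\gtrsim W(\zeta)$. By (9), $\sup_\zeta Q(\zeta)<\infty$. Conversely, a uniform bound on $Q(\zeta)$ bounds $[h(\zeta)]_2$ uniformly, by Theorem B.

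### Necessity in part 2, and Corollary D

If $[h(\zeta)]_p<\infty$, Lemmas 1 and 3(a) give $\mu(\zeta,1/n)\lesssim(N/n)^{p-\varepsilon}\mu(\zeta,1/N)$ for $n\le N$. By monotonicity in the radius, $D(\mu,\zeta)<p$.

For Corollary D, choose $p>\max(2,D(\mu))$. Apply Lemma 1 to the reversed sequence $h_n(\zeta),\dots,h_0(\zeta)$. It gives $h_n(\zeta)\lesssim n^{-\varepsilon}K_{n+1}(\zeta)$, and Lemma 3(a) finishes the proof. ∎

## 5. The Muckenhoupt condition implies doubling

We no longer assume that $\mu$ is doubling.

**Lemma 4.** *Suppose that, uniformly in $\zeta\in\mathbb T$ and $1\le n\le N$,*
$$
K_N(\zeta)\lesssim(N/n)^pK_n(\zeta),\qquad\mu(\zeta,1/n)\lesssim1/K_n(\zeta).
$$
*Then $\mu(\zeta,1/n)\asymp1/K_n(\zeta)$.*

*Proof.* For $\lambda\ge1$ we have $\mu(\zeta,\lambda/n)\lesssim\lambda^p/K_n(\zeta)$. Indeed, if $\lambda\le n$, use the hypotheses at the index $\lfloor n/\lambda\rfloor$. If $\lambda>n$, use $K_n\lesssim n^p$.

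Test with $G(\bar\zeta\xi)$, where $2\tau\ge p+1$. For an integer $B\ge1$,
$$
\frac1{K_n(\zeta)}\le\mu(\zeta,B/n)+C\sum_{j\ge0}(2^jB)^{-p-1}\mu(\zeta,2^{j+1}B/n)
\le\mu(\zeta,B/n)+\frac{C'}{BK_n(\zeta)}.
$$
Fix $B\ge2C'$ and replace $n$ by $Bn$. Then $\mu(\zeta,1/n)\ge1/(2K_{Bn}(\zeta))\gtrsim1/K_n(\zeta)$. ∎

Now let $1<p<\infty$, and assume that $[h(\zeta)]_p\le H$ for all $\zeta\in\mathbb T$. We prove that $D(\mu)<p$. Constants depend only on $p$ and $H$. The main task is to show that $K_n$ is comparable to a constant on arcs of length $1/n$.

**Step 1: comparison of $K_n$ and $K_{2n}$ near the circle.** Each $\log h_k$ is harmonic near the closed disc. So for every interval $J$ the function
$$
\log\sum_{k\in J}h_k+(p-1)\log\sum_{k\in J}h_k^{-1/(p-1)}
$$
is subharmonic. By the maximum principle, $[h(z)]_p\le H$ for $|z|\le1$.

The reversal $P\mapsto z^{n-1}\overline{P(1/\bar z)}$ is antiunitary on the polynomials of degree less than $n$. Hence
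$$
K_n(z)=\sum_{k<n}|z|^{2(n-1-k)}h_k(z)=|z|^{2n-2}K_n(1/\bar z).
$$
Lemma 1 now gives
$$
K_n(z)\asymp\sum_{k<2n}h_k(z)\asymp K_{2n}(z),\qquad1-\tfrac1{2n}\le|z|\le1.\tag{14}
$$
By reflection, $K_n\asymp K_{2n}$ in the whole annulus $\big||z|-1\big|\le1/(2n)$.

**Step 2: a local trace bound.** We claim that
$$
\int_{I(\zeta,1/n)}K_n\,d\mu\lesssim1.\tag{15}
$$
Let $z=(1-\frac1{2n})\zeta$. By (5), $|\varphi_k^*(z)|^2-|\varphi_k(z)|^2=(1-|z|^2)K_k(z)$. So for $\xi\in\mathbb T$, the modulus of the kernel (5) is at least
$$
\frac{|\varphi_k(\xi)|}{|\xi-z|}\big(|\varphi_k^*(z)|-|\varphi_k(z)|\big)
\ge\frac{|\varphi_k(\xi)|}{|\xi-z|}\cdot\frac{(1-|z|^2)K_k(z)}{2|\varphi_k^*(z)|}.
$$
The squared $L^2(\mu)$ norm of the kernel is $K_k(z)$. Therefore
$$
(1-|z|^2)^2\int\frac{h_k(\xi)}{|\xi-z|^2}\,d\mu(\xi)\le\frac{4h_k(z)}{K_k(z)}.
$$
Sum over $n\le k<2n$. By (14), the sum of the right sides is bounded. Hence $\int_{I(\zeta,1/n)}(K_{2n}-K_n)\,d\mu\lesssim1$. By Lemma 1, $K_n\lesssim K_{2n}-K_n$ on $\mathbb T$, and (15) follows.

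**Step 3: polynomials cannot concentrate on short arcs.** By Lemma 1, $K_n\lesssim B^{-\varepsilon}K_{Bn}$ on $\mathbb T$. Applying (15) at the index $Bn$, we can fix an integer $B$ such that
$$
\int_{I(\zeta,1/(Bn))}K_n\,d\mu\le\tfrac12\qquad\text{for all }n\text{ and }\zeta.
$$
If $\deg P<n$, then $|P|^2\le K_n\|P\|^2$. So each such arc carries at most half of the mass of $|P|^2d\mu$.

For any $z\in\mathbb C$, the set $\{\xi\in\mathbb T:|\xi-z|<1/(2Bn)\}$ lies in one of these arcs. Consequently
$$
\|P\|^2\le8B^2n^2\|(\xi-z)P\|^2\qquad(\deg P<n,\ z\in\mathbb C).\tag{16}
$$

**Step 4: a bound for the Laplacian.** Put $\Phi=(\varphi_0,\dots,\varphi_{n-1})$, so that $K_n=|\Phi|^2\ge1$. Differentiation gives
$$
\tfrac14K_n(z)\,\Delta\log K_n(z)=|\Phi'(z)|^2-\frac{|\langle\Phi'(z),\Phi(z)\rangle|^2}{|\Phi(z)|^2}.
$$
The right side is the squared norm of the component of $\Phi'(z)$ orthogonal to $\Phi(z)$. It therefore equals
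$$
\max\{|P'(z)|^2:\deg P<n,\ \|P\|\le1,\ P(z)=0\}.
$$
For such a polynomial write $P=(\xi-z)\widetilde P$. By (16),
$$
|P'(z)|^2=|\widetilde P(z)|^2\le K_n(z)\|\widetilde P\|^2\lesssim n^2K_n(z).
$$
Thus $0\le\Delta\log K_n\lesssim n^2$ on $\mathbb C$.

**Step 5: conclusion.** Put $U_n=\log K_{2n}-\log K_n$. On the disc of radius $t=1/(2n)$ about $\zeta\in\mathbb T$, Steps 1 and 4 give $|U_n|\lesssim1$ and $|\Delta U_n|\lesssim n^2$. The interior gradient estimate [GT, §3.4] on this disc gives
$$
|\nabla U_n(\zeta)|\lesssim t^{-1}\sup|U_n|+t\sup|\Delta U_n|\lesssim n.
$$
Since $K_1=1$, summing over $n=1,2,4,\dots,2^{j-1}$ gives $|\nabla\log K_{2^j}|\lesssim2^j$ on $\mathbb T$. Together with (14), this shows that $K_n(\xi)\asymp K_n(\zeta)$ for all $n$ and all $\xi\in I(\zeta,1/n)$.

Now (15) gives $\mu(\zeta,1/n)\lesssim1/K_n(\zeta)$. By Lemmas 1 and 4, $\mu(\zeta,1/n)\asymp1/K_n(\zeta)$. In particular $\mu(\zeta,1)\asymp1$, and
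$$
\frac{\mu(\zeta,1/n)}{\mu(\zeta,1/N)}\asymp\frac{K_N(\zeta)}{K_n(\zeta)}\lesssim(N/n)^{p-\varepsilon}\qquad(n\le N).
$$
Hence $D(\mu)<p$. This completes part 1 of Theorem A and proves the first assertion of part 3. ∎

## 6. The range $p\ge2$ is sharp

Fix $1<p<2$ and put $\beta=p-1\in(0,1)$.

**One block.** For $N\ge1$ define
$$
g_k=\Big(\frac{1+|k-N|}{1+N}\Big)^\beta\quad(0\le k\le2N),\qquad
\alpha_k=\frac{g_k-g_{k+1}}{g_k+g_{k+1}}\quad(0\le k<2N).
$$
These coefficients give $h_k(1)=g_k$. The mean of $g$ is $\gtrsim1$, and the mean of $g^{-1/\beta}$ is $\gtrsim\log N$. So $[g]_p\to\infty$ as $N\to\infty$. We claim that nevertheless
$$
\|T_{2N,0}(\xi)\|\le C_\beta\qquad(N\ge1,\ \xi\in\mathbb T).\tag{17}
$$

Put $t=|\xi-1|$ and $\ell=\min(N,\lfloor1/t\rfloor)$, with $\ell=N$ if $t=0$. Let $a=N-\ell$ and $b=N+\ell$.

On the middle range $[a,b)$, use $M_k(\xi)=M_k(1)\operatorname{diag}(\xi,1)$. Since $g_a=g_b$, we have $T_{b,a}(1)=\mathrm{Id}$. So $T_{b,a}(\xi)$ is the ordered product of the matrices $T_{a,k}(1)\operatorname{diag}(\xi,1)T_{k,a}(1)$, $a\le k<b$. Hence
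$$
\log\|T_{b,a}(\xi)\|\le t\sum_{a\le k<b}\frac{g_a}{g_k}\lesssim\frac{t(1+\ell)}{1-\beta}\le\frac3{1-\beta}.
$$

The outer ranges $[0,a)$ and $[b,2N)$ are nonempty only if $1+\ell>1/t$. On each of them $\alpha_k$ is monotone, and $|\alpha_k|$ runs through the numbers
$$
\tanh\big(\tfrac\beta2\log(1+1/i)\big)\le\frac1{2i},\qquad\ell<i\le N.
$$
On either range, solve $x_{k+1}=M_k(\xi)x_k$ with initial vector $(\pm1,1)$. The ratio $c_k=x_k^1/x_k^2$ is unimodular by (7), and
$$
c_{k+1}=\xi c_k+O(|\alpha_k|),\qquad
\log\frac{\|x_{k+1}\|}{\|x_k\|}=-\alpha_k\operatorname{Re}(\xi c_k)+O(\alpha_k^2).
$$
Summation by parts over the range gives
$$
(\xi-1)\sum\alpha_kc_k=\sum\alpha_k(c_{k+1}-c_k)+O\Big(\sum\alpha_k^2\Big)=O\Big(\frac1{1+\ell}\Big)=O(t).
$$
So both solutions have bounded norm at the end of the range. The two outer transfer matrices are therefore bounded, and (17) follows.

**Gluing.** Place the block with $N=j$ at the indices $n_j\le k<n_j+2j$, for $j\ge1$, and set all other coefficients equal to zero. The resulting measure $\mu$ has $[h(1)]_p=\infty$.

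Put $w_0=1$ and $w_j=1/h_{n_j+2j}$ on $\mathbb T$. By (17), $w_j\asymp w_{j-1}$ uniformly in $j$. The Bernstein–Szegő identity gives
$$
\|P\|^2=\int|P|^2w_j\,dm\asymp\int|P|^2w_{j-1}\,dm\qquad(\deg P\le n_{j+1}).\tag{18}
$$

The weight $w_{j-1}$ is positive, continuous, and determined by the earlier blocks. Its orthonormal polynomials have squared modulus $1/w_{j-1}$ from some degree on. We can therefore choose $n_j$ inductively so that:

- the blocks are disjoint and $n_j/n_{j-1}\to\infty$;
- for $n\ge n_j$, the $n$-th Fejér mean of $w_{j-1}$ is at most $2w_{j-1}$;
- for $n\ge n_j$, the function $K_n$ of the measure $w_{j-1}dm$ is within a factor $2$ of $n/w_{j-1}$ on $\mathbb T$.

For $n_j\le n\le n_{j+1}$, (18) now gives $K_n(\zeta)\asymp n/w_{j-1}(\zeta)$ and
$$
\mu(\zeta,1/n)\lesssim\Big\|\frac1n\sum_{k<n}(\bar\zeta\xi)^k\Big\|^2\lesssim\frac{w_{j-1}(\zeta)}n.
$$
Since $w_j\asymp w_{j-1}$ and $n_j/n_{j-1}\to\infty$, we have $K_N/K_n\le C_\varepsilon(N/n)^{1+\varepsilon}$ on $\mathbb T$ for every $\varepsilon>0$ and all $n\le N$. Lemma 4 yields $D(\mu)\le1$. The reverse inequality holds for every measure, because some arc of radius $t$ has measure $O(t)$. This completes the proof of Theorem A. ∎

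## 7. Proof of Theorem C

**Part 1.** Choose positive integers $n_2<n_3<\cdots$ and put $t_j=1/(j^2n_j)$. We require that $n_j\ge\sum_{i<j}i^4n_i$ and that $\psi\ge j^2$ on $[t_j,2t_j]$.

Let $v=j^2$ on the disjoint sets $\Omega_j=\{e^{i\theta}:t_j\le|\theta|\le2t_j\}$, and let $v=1$ elsewhere. Then $v$ is integrable. The weight $w=v/\int v\,dm$ is even, bounded below, and satisfies $w(e^{i\theta})\le\psi(|\theta|)$.

The polynomial $P=\sum_{k<n_j}\xi^k$ satisfies $P(1)=n_j$ and $|P(e^{i\theta})|\le\min(n_j,\pi/|\theta|)$. So
$$
\|P\|^2\lesssim n_j+\sum_{i<j}\frac{i^2}{t_i}+n_j^2\sum_{i\ge j}i^2t_i\lesssim n_j.
$$
Hence $K_{n_j}(1)\gtrsim n_j$.

On the other hand, let $P$ be any polynomial of degree less than $jn_j$. The fundamental theorem of calculus and Parseval's identity give
$$
|P(1)|^2\lesssim\frac1{t_j}\int_{\Omega_j}|P|^2dm+t_j\int|P'|^2dm
\lesssim\Big(\frac1{j^2t_j}+t_jj^2n_j^2\Big)\|P\|^2=2n_j\|P\|^2.
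$$
Thus $K_{jn_j}(1)/K_{n_j}(1)$ stays bounded as $j\to\infty$. By Lemma 1, $[h(1)]_2=\infty$, so (1) fails.

**Part 2.** The measure $\nu_a$ is even and singular [Z, Ch. V, §7]. Write $\nu_a=\Pi_N\nu^{(N)}$, where $\Pi_N=\prod_{k<N}(1+a\cos3^k\theta)$. The tail product $\nu^{(N)}$ is a probability measure invariant under rotation by $2\pi3^{-N}$. So it gives mass $3^{-N}$ to every half-open arc of that length.

With constants depending on $a$, we have $|\partial_\theta\log\Pi_N|\lesssim3^N$ and $\Pi_{N+1}\asymp\Pi_N$. Therefore
$$
\nu_a(\zeta,3^{-N})\asymp3^{-N}\Pi_N(\zeta).
$$
Each factor of $\Pi_N$ is at least $1-a$, with equality for all factors at $\zeta=-1$. Hence $D(\nu_a)=1-\log_3(1-a)$. This is less than $2$ exactly when $a<2/3$, and part 1 of Theorem A applies.

The measure $\mu=(m+\nu_a)/2$ is even, Steklov and doubling, and $\mu(1,3^{-N})\asymp((1+a)/3)^N$. So $D(\mu,1)=1-\log_3(1+a)<2$, and (1) holds by part 2 of Theorem A. However, $w=1/2$ almost everywhere, so for $r=1-3^{-N}$,
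$$
e^{\mathcal K(\mu,r)}=2\int\omega_r\,d\mu\gtrsim(1+a)^N\to\infty.
$$
Thus (2) fails at $\zeta=1$. ∎
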